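\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Vol}{Vol}

\title[The singular set of multiple valued harmonic maps via entropy]
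{Minkowski bounds and rectifiability for the singular set of multiple valued harmonic maps via entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirsch, Stuvard and Valtorta proved that the quantitative singular strata of an energy minimizing $Q$-valued map into a compact manifold are rectifiable and obey uniform Minkowski bounds. We give a short proof, which uses no Reifenberg-type theorem and no induction on scales or on the energy. The Minkowski bounds come from differentiating an entropy along the heat flow that starts from a finite subset of the stratum. Rectifiability comes from applying the same estimate to linear images of the stratum.
\end{abstract}

\maketitle

\section{Introduction}

Almgren's $Q$-valued functions \cite{Alm,DLS} assign to each point an unordered $Q$-tuple of values, and the minimizers of their Dirichlet energy model the branch points of area minimizing currents. Hirsch \cite{Hir} considered minimizers $u$ on an open subset of $\R^m$ whose values are constrained to a compact Riemannian manifold $\N$. Extending the theorem of Schoen and Uhlenbeck \cite{SU}, he showed that the set $\sing_H(u)$ of points near which $u$ fails to be H\"older continuous has dimension at most $m-3$. Hirsch, Stuvard and Valtorta sharpened this as follows.

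\begin{theorem}[{\cite[Theorem 1.2]{HSV}}]\label{th_sing}
Let $u\colon B_2(0)\subset\R^m\to\A_Q(\N)$ be an energy minimizing map of energy at most $\Lambda$. Then $\sing_H(u)$ is $(m-3)$-rectifiable, and
\[
 \Vol\big(B_r(\sing_H(u)\cap B_1(0))\big)\le C(m,\N,Q,\Lambda)\,r^3\qquad\text{for }0<r\le1.
\]
\end{theorem}

This is a consequence of the main theorem of \cite{HSV}, which gives the corresponding conclusions for every quantitative stratum $\cS^k_{\e,r}(u)$ and is stated below as Theorem \ref{th_main}. Our aim is to give a short proof of both results.

Quantitative strata were introduced by Cheeger and Naber \cite{CN}, who bounded their volume with an arbitrarily small loss in the exponent. The sharp bound and the rectifiability are due, for $Q=1$, to Naber and Valtorta \cite{NV17}. To our knowledge, all existing proofs follow their scheme. One bounds Jones' $\beta$-numbers by the pinching of the energy. This bound is fed, by an induction on scales, into a discrete Reifenberg theorem, which is itself proved by constructing a sequence of approximating manifolds. Further inductive coverings separate the balls where the pinched points span a $k$-plane from those where the energy drops. Rectifiability then requires a second Reifenberg theorem, or the theorem of Azzam and Tolsa \cite{AT}. The coverings were simplified in \cite{NV18}, which is the version followed in \cite{HSV}, and the Reifenberg theorems were refined in \cite{Mis,ENV}; see also the lecture notes \cite{Nab}, and \cite{HXZ,SS} for recent applications.

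\medskip
Of this scheme we keep only the first step, in a pointwise form. To count the points of an $r$-separated subset $X$ of the stratum, we let the uniform probability measure on $X$ evolve by the heat equation $\partial_tp=\frac12\Delta p$, and use the identity
\[
 \frac{\mathrm d}{\mathrm dt}\int\Big(\log p+\frac t2|D\log p|^2\Big)p=-\frac1{2t}\int|I-\Sigma|^2\,p .
\]
Here $t\Sigma(y,t)$ is the covariance matrix of $X$ with Gaussian weights centered at $y$. Where $X$ is close to a $k$-plane, $\Sigma$ is small in $m-k$ directions, so that $|I-\Sigma|^2\ge m-k$ up to an error. Integrating from $t=r^2$ to $t=1$ gives $\log\#X\le k\log(1/r)+C$. The total error is an \emph{average} over $X$ of a quantity bounded by the monotonicity formula. It need not be small, and no a priori bound on $\#X$ is required to control it. This is why the inductions disappear.

At small scales the same estimate holds for any linear image of the stratum, with a constant that does not depend on the linear map. We use this to show that, at almost every point, the approximating planes at the scales carrying a definite amount of measure have only one limit. That limit is an approximate tangent plane, and rectifiability follows.

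Theorem \ref{th_main} is thus derived from the inner variation formula and from textbook facts on Hausdorff measure. As a by-product it holds for stationary maps, with an explicit constant that does not depend on $\N$ or $Q$. To pass to Theorem \ref{th_sing} we need, as \cite{HSV} does, the compactness and $\e$-regularity theorems of \cite{Hir}. No result of \cite{HSV} is used. The separate results of that paper on non-positively curved targets are not revisited.

Several ingredients are borrowed. Lemma \ref{lem_plane} is a variant of the best approximation estimates in \cite[Section 7]{NV17} and \cite[Section 7]{HSV}, and Lemma \ref{lem_pigeon} is the pigeonhole argument of \cite{CN}. The identity above combines de Bruijn's identity \cite{Sta} with the formula for the derivative of the Fisher information, on which Villani \cite{Vil} based his proof of Costa's concavity of the entropy power \cite{Cos}. Its expression through a covariance is familiar in information theory \cite{WJ} and in stochastic localization \cite{Eld}, and Wu and Verd\'u \cite{WV} used the mean trace of $\Sigma$ to define a dimension. The rectifiability argument is related in spirit to the work of Marstrand and Mattila on weak tangent planes \cite[Chapter 16]{Mat}. What we believe to be new is the use of the entropy in place of a Reifenberg construction, and the passage from Minkowski bounds to tangent planes by linear changes of variables.

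\medskip
Sections \ref{sec_prelim} and \ref{sec_mono} contain background material. In Section \ref{sec_strat} we define the strata, state the main theorem and deduce Theorem \ref{th_sing} from it. Section \ref{sec_entropy} contains the entropy estimate, which concerns only finite subsets of $\R^m$. We check its hypotheses in Section \ref{sec_plane} and conclude in Section \ref{sec_proof}.

\section{Notation and preliminaries}\label{sec_prelim}

We fix integers $m\ge2$ and $Q\ge1$, and a smooth compact manifold $\N\subset\R^N$ without boundary. Balls $B_r(x)\subset\R^m$ are open, $B_r=B_r(0)$, and $B_r(F)=\bigcup_{x\in F}B_r(x)$. The letter $C$ denotes positive constants that depend only on $m$, unless indicated otherwise. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ is the operator norm.

We write $\pi_L$ for the orthogonal projection onto a linear subspace $L$. For $1\le k\le m-1$, the Grassmannian $G(m,k)$ is a compact metric space with the distance
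\begin{equation}\label{eq_angle}
 d(L,L'):=\|\pi_L-\pi_{L'}\|=\max\{|\pi_L\nu|:\ \nu\perp L',\ |\nu|=1\}.
\end{equation}
Both expressions equal the sine of the largest principal angle between $L$ and $L'$.

\subsection{Multiple valued functions}
Our reference is \cite{DLS}. The space $\A_Q(\N)$ consists of the sums $\sum_{\ell=1}^Q\llbracket p_\ell\rrbracket$ of $Q$ Dirac masses at points of $\N$, with the metric
\[
 \G\Big(\sum_\ell\llbracket p_\ell\rrbracket,\sum_\ell\llbracket q_\ell\rrbracket\Big)^2=\min_\sigma\sum_\ell|p_\ell-q_{\sigma(\ell)}|^2,
\]
where $\sigma$ ranges over permutations. A map $u\in W^{1,2}(\Omega,\A_Q(\N))$ has almost everywhere an approximate differential $Du=\sum_\ell\llbracket Du_\ell\rrbracket$. Thus
\[
 v\longmapsto|Du(z)\cdot v|^2:=\sum_\ell|Du_\ell(z)\cdot v|^2
\]
is a non-negative quadratic form on $\R^m$ whose coefficients are integrable in $z$. Its trace is denoted by $|Du|^2$, and its trace on a subspace $L$ by $|D_Lu|^2$. The rescaled energy is
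\[
 \E(u,B_r(x)):=r^{2-m}\int_{B_r(x)}|Du|^2 .
\]

\subsection{\texorpdfstring{$Q$}{Q}-valued energy minimizing maps}
The map $u$ is \emph{energy minimizing} if its energy in a ball $B\Subset\Omega$ cannot be lowered by any $\A_Q(\N)$-valued Sobolev map that agrees with $u$ near $\partial B$. Such a map satisfies the inner variation formula \cite[(2.2)]{Hir}:
\begin{equation}\label{eq_inner}
 \int\sum_{i,j=1}^m\Big(|Du|^2\delta_{ij}-2\sum_\ell\langle D_iu_\ell,D_ju_\ell\rangle\Big)D_iY^j=0\qquad\text{for all }Y\in C^1_c(\Omega,\R^m).
\end{equation}
The next result will be used only to deduce Theorem \ref{th_sing} from Theorem \ref{th_main}.

\begin{theorem}[{\cite[Lemmas 4.1 and 5.2]{Hir}}]\label{th_hirsch}\leavevmode
\begin{itemize}
\item[(i)] A sequence of energy minimizing maps $v_j\colon B_1\to\A_Q(\N)$ with bounded energy has a subsequence that converges in $L^2$ to an energy minimizing map $v$, with $\E(v_j,B)\to\E(v,B)$ for every ball $B\Subset B_1$.
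\item[(ii)] There is $\e_0=\e_0(m,\N,Q)>0$ such that an energy minimizing map $u$ with $\E(u,B_\rho(x))\le\e_0$ is H\"older continuous in $B_{\rho/2}(x)$.
\end{itemize}
\end{theorem}

\subsection{Rectifiable sets}
A set is \emph{$k$-rectifiable} if countably many Lipschitz images of $\R^k$ cover it up to an $\Ha^k$-null set. We need two classical facts.

\begin{theorem}[{\cite[Theorems 6.2 and 15.19]{Mat}}]\label{th_classical}
Let $1\le k\le m-1$, and let $E\subset\R^m$ be compact with $\Ha^k(E)<\infty$.
\begin{itemize}
\item[(i)] For $\Ha^k$-a.e.\ $x\in E$ one has $\limsup_{\rho\to0}\rho^{-k}\Ha^k(E\cap B_\rho(x))>0$.
\item[(ii)] $E$ is $k$-rectifiable if at $\Ha^k$-a.e.\ $x\in E$ it has an approximate tangent plane, that is, some $L\in G(m,k)$ such that for every $\alpha\in(0,1)$
\[
 \lim_{\rho\to0}\rho^{-k}\Ha^k\big(\{y\in E\cap B_\rho(x):\ \dist(y-x,L)\ge\alpha|y-x|\}\big)=0 .
\]
\end{itemize}
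\end{theorem}

\section{The Dirichlet energy and its monotonicity}\label{sec_mono}

From now on we work under the following hypothesis, which covers energy minimizing maps.

\begin{assumption}\label{ass}
The map $u\in W^{1,2}(B_2,\A_Q(\N))$ satisfies \eqref{eq_inner} in $\Omega=B_2$, and $\E(u,B_2)\le\Lambda$.
\end{assumption}

For $x\in\overline B_1$ and $0<\rho\le1$ we set
\[
 \cW(x,\rho):=\int_{B_\rho(x)}\frac{|Du(z)\cdot(z-x)|^2}{|z-x|^m}\dd z .
\]
The usual monotonicity formula gives the following bounds.

\begin{lemma}\label{lem_mono}
For $x\in\overline B_1$ and $0<\rho\le1$ we have $2\cW(x,\rho)\le\E(u,B_\rho(x))\le2^{m-2}\Lambda$. In particular, $\cW(x,\rho)\downarrow0$ as $\rho\downarrow0$.
\end{lemma}

\begin{proof}
Test \eqref{eq_inner} with $Y(z)=\chi(|z-x|)(z-x)$, and let $\chi$ tend to the indicator function of $[0,\rho]$. With $\nu$ the unit normal to the sphere, we get for a.e.\ $\rho$
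\[
 (m-2)\int_{B_\rho(x)}|Du|^2=\rho\int_{\partial B_\rho(x)}\big(|Du|^2-2|Du\cdot\nu|^2\big).
\]
This says that $\frac{\mathrm d}{\mathrm d\rho}\E(u,B_\rho(x))=2\rho^{2-m}\int_{\partial B_\rho(x)}|Du\cdot\nu|^2$. Integrate in $\rho$, and note that $\E(u,B_1(x))\le2^{m-2}\Lambda$.
\end{proof}

The strata of \cite{HSV} are defined by means of a mollified energy
\[
 \theta(x,s):=s^{2-m}\int\varphi\Big(\frac{|z-x|}{s}\Big)|Du(z)|^2\dd z ,
\]
where $\varphi$ is a fixed cut-off function. Here $\varphi$ may be any bounded non-negative Borel function vanishing on $[1,\infty)$. All we use is that, by Lemma \ref{lem_mono},
\begin{equation}\label{eq_theta}
 0\le\theta(x,s)\le c_\varphi\Lambda\qquad\text{for }x\in B_1,\ 0<s\le1,\qquad\text{where }c_\varphi:=2^{m-2}\sup\varphi .
\end{equation}

\section{Quantitative stratification}\label{sec_strat}

\begin{definition}[{\cite[Section 4]{HSV}}]\label{def_strata}
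A ball $B_s(x)$ with $B_{2s}(x)\subset B_2$ is \emph{$(k,\e)$-symmetric} if
\begin{itemize}
\item[(a)] $\theta(x,2s)-\theta(x,s)<\e$, and
\item[(b)] $s^{2-m}\int_{B_s(x)}|D_Lu|^2\le\e$ for some $k$-dimensional linear subspace $L$.
\end{itemize}
The stratum $\cS^k_{\e,r}(u)$ consists of the points $x\in B_2$ such that none of the balls $B_s(x)$, $r\le s<1$, is $(k+1,\e)$-symmetric. Further, $\cS^k_\e(u):=\bigcap_{r>0}\cS^k_{\e,r}(u)$ and $\cS^k(u):=\bigcup_{\e>0}\cS^k_\e(u)$.
\end{definition}

It is easier to work with sets on which (b) fails at every scale. For $0\le k\le m-1$, $\eta>0$ and $0<r\le1$, let
\[
 \cZ^k_{\eta,r}:=\Big\{x\in\overline B_1:\ s^{2-m}\int_{B_s(x)}|D_Lu|^2\ge\eta\ \text{ for all }s\in[r,1]\text{ and }L\in G(m,k+1)\Big\},
\]
and let $\cZ^k_\eta:=\bigcap_{0<r\le1}\cZ^k_{\eta,r}$. The integrals are continuous in $x$, so these sets are compact. The next two lemmas show that they contain the sets we are interested in.

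\begin{lemma}\label{lem_pigeon}
Given $\e>0$, let $J:=\lfloor c_\varphi\Lambda/\e\rfloor+1$, $K:=2^J$ and $\eta:=K^{2-m}\e$. Then
\[
 \cS^k_{\e,r}(u)\cap B_1\subset\cZ^k_{\eta,Kr}\quad\text{if }Kr\le1,\qquad\text{and hence}\qquad\cS^k_\e(u)\cap B_1\subset\cZ^k_\eta .
\]
\end{lemma}

\begin{proof}
Let $x\in\cS^k_{\e,r}(u)\cap B_1$ and $s\in[Kr,1]$. The radii $s_j=2^{-j}s$, $1\le j\le J$, lie in $[r,1/2]$. By \eqref{eq_theta}, the telescoping sum $\sum_{j=1}^J\big(\theta(x,2s_j)-\theta(x,s_j)\big)$ is at most $c_\varphi\Lambda<J\e$. So one of the balls $B_{s_j}(x)$ satisfies (a). That ball is not $(k+1,\e)$-symmetric, and therefore for every $L\in G(m,k+1)$
\[
 \int_{B_s(x)}|D_Lu|^2\ge\int_{B_{s_j}(x)}|D_Lu|^2>\e s_j^{m-2}\ge\eta s^{m-2}.\qedhere
\]
\end{proof}

The second lemma is a standard compactness argument; a similar one appears in \cite[Section 4]{HSV}.

\begin{lemma}\label{lem_sing}
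Let $m\ge3$. There is $\eta=\eta(m,\N,Q,\Lambda)>0$ such that $\sing_H(u)\cap B_1\subset\cZ^{m-3}_\eta$ whenever $u$ is energy minimizing.
\end{lemma}

\begin{proof}
Suppose not. After translating, rescaling and rotating, we find a fixed $L\in G(m,m-2)$ and energy minimizing maps $v_j$ on $B_1$ such that
\[
 0\in\sing_H(v_j),\qquad\E(v_j,B_1)\le2^{m-2}\Lambda,\qquad\int_{B_1}|D_Lv_j|^2\to0 .
\]
By both parts of Theorem \ref{th_hirsch}, a subsequence converges in $L^2$ to a map $v$ with $\E(v,B_\rho)\ge\e_0$ for all $\rho<1$. For $w\in L\cap B_{1/2}$, integration along segments gives
\[
 \int_{B_{1/2}}\G\big(v_j(z+w),v_j(z)\big)^2\dd z\le|w|^2\int_{B_1}|D_Lv_j|^2\to0 .
\]
Hence $v(\cdot+w)=v$ a.e.\ in $B_{1/2}$, and $\int_{B_\rho(w)}|Dv|^2\ge\e_0\rho^{m-2}$ for $\rho<1/4$. There are at least $\rho^{2-m}/C$ disjoint balls of this kind, so the integral of $|Dv|^2$ over $B_\rho(L)\cap B_{3/4}$ is at least $\e_0/C$. As $\rho\to0$, this contradicts the integrability of $|Dv|^2$.
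\end{proof}

\subsection{Main theorem on the quantitative strata}

\begin{theorem}\label{th_main}
Let $u$ satisfy Assumption \ref{ass}, and let $k\in\{0,\dots,m\}$ and $\e>0$. Then
\begin{equation}\label{eq_main}
 \Vol\big(B_r(\cS^k_{\e,r}(u)\cap B_1)\big)\le C_*\,r^{m-k}\qquad\text{for }0<r\le1,
\end{equation}
where $C_*=\exp\exp\big(C(m,\varphi)(1+\Lambda/\e)\big)$. Moreover, $\cS^k_\e(u)$ and $\cS^k(u)$ are $k$-rectifiable.
\end{theorem}

\begin{remark}
In \cite[Section 4.1]{HSV} the map is assumed to be energy minimizing, and the constant is allowed to depend on $\N$ and $Q$ as well. The endpoint $\e=0$ in the statement given there corresponds to $\cS^k(u)$.
\end{remark}

The proof occupies Sections \ref{sec_entropy}--\ref{sec_proof}. Let us first deduce the result on the singular set.

\begin{proof}[Proof of Theorem \ref{th_sing}]
If $m=2$, then $\E(u,B_\rho(x))\to0$ at every point, and $\sing_H(u)$ is empty by Theorem \ref{th_hirsch}(ii). If $m\ge3$, Lemma \ref{lem_sing} gives
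\[
 \sing_H(u)\cap B_1\subset\cZ^{m-3}_\eta\subset\cS^{m-3}_{\eta/2}(u)\subset\cS^{m-3}_{\eta/2,r}(u).
\]
Theorem \ref{th_main} yields the volume bound and the rectifiability of $\sing_H(u)\cap B_1$. By rescaling, $\sing_H(u)$ is rectifiable in a neighborhood of every point of $B_2$.
\end{proof}

\section{The entropy estimate}\label{sec_entropy}

The following theorem takes the place of both the discrete Reifenberg theorem and the covering arguments. Its hypotheses say that the squared relative distances from each point to the approximating planes are summable over scales. The bound $M$ on the sum need not be small.

\begin{theorem}\label{th_entropy}
Let $0<r\le R$, and let $X\subset\R^m$ be a finite set with $r\le|x-x'|\le R$ for all distinct $x,x'\in X$. Suppose that there are affine $k$-planes $V(x',s)$ and non-decreasing functions $h_x\colon(0,\infty)\to[0,\infty)$ such that, for all $x,x'\in X$ and $s\in[r,R]$,
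\begin{equation}\label{eq_hyp}
 \dist^2\big(x,V(x',s)\big)\le s^{2-m}h_x\big(s+|x-x'|\big)\qquad\text{and}\qquad\int_0^\infty h_x(\rho)\frac{\mathrm d\rho}{\rho^{m+1}}\le M .
\end{equation}
Then $\#X\le Ce^{CM}(R/r)^k$, where $C=C(m)$.
\end{theorem}

\begin{proof}
The hypotheses are preserved if all lengths are divided by $R$ and $h_x(\rho)$ is replaced by $R^{-m}h_x(R\rho)$. So we may assume that $R=1$ and $0\in X\subset\overline B_1$. Let $n:=\#X$, and define
\[
 g_t(y):=(2\pi t)^{-m/2}e^{-|y|^2/(2t)},\qquad p(y,t):=\frac1n\sum_{x\in X}g_t(y-x),\qquad f:=\log p,
\]
\[
 \Phi(t):=\int_{\R^m}\Big(f+\frac t2|Df|^2\Big)p\dd y .
\]

\emph{Step 1: the derivative of $\Phi$.} Consider the weights $w_x:=g_t(y-x)/(np)$, whose sum is $1$, and put
\[
 b:=\sum_xw_x\,x,\qquad\Sigma:=\frac1t\sum_xw_x\,(x-b)\otimes(x-b).
\]
Differentiating in $y$, we find in turn
\begin{equation}\label{eq_hessian}
 t\,Df=b-y,\qquad t\,Dw_x=w_x(x-b),\qquad t\,D^2f=\Sigma-I .
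\end{equation}
Let $\square:=\partial_t-\frac12\Delta$. Since $\square p=0$, we have $\square(p\psi)=p\,(\square\psi-\langle Df,D\psi\rangle)$ for every smooth $\psi$, and
\[
 \square f=\tfrac12|Df|^2,\qquad\square|Df|^2=\langle Df,D|Df|^2\rangle-|D^2f|^2 .
\]
Hence $\square(pf)=-\frac12p|Df|^2$ and $\square(p|Df|^2)=-p|D^2f|^2$, so that
\[
 \square\Big[\Big(f+\frac t2|Df|^2\Big)p\Big]=-\frac t2|D^2f|^2p=-\frac1{2t}|I-\Sigma|^2p .
\]
Locally uniformly in $t>0$, the function $p$ has Gaussian decay in $y$, while $f$ and its derivatives grow at most polynomially. We can therefore integrate over $\R^m$, and the Laplacian drops out. With the substitution $t=s^2$ we obtain
\begin{equation}\label{eq_identity}
 \Phi(r^2)-\Phi(1)=\int_r^1\int_{\R^m}\big(|I-\Sigma|^2p\big)(y,s^2)\dd y\,\frac{\mathrm ds}s .
\end{equation}

\emph{Step 2: a lower bound for the integrand.} Fix $y\in\R^m$ and $t=s^2$ with $s\in[r,1]$. Let $x'$ be a point of $X$ closest to $y$, so that $|x-x'|\le2|x-y|$ for every $x\in X$. Let $\nu_1,\dots,\nu_{m-k}$ be orthonormal vectors normal to $V:=V(x',s)$. A variance is at most the second moment about any point, and thus
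\[
 \sum_j\langle\Sigma\nu_j,\nu_j\rangle\le s^{-2}\sum_xw_x\dist^2(x,V)\le s^{-m}\sum_xw_x\,h_x\big(s+2|x-y|\big).
\]
On the other hand,
\[
 |I-\Sigma|^2\ge\sum_j\big(1-\langle\Sigma\nu_j,\nu_j\rangle\big)^2\ge m-k-2\sum_j\langle\Sigma\nu_j,\nu_j\rangle .
\]
Multiplying by $p$, we arrive at a pointwise inequality in which the planes no longer appear:
\[
 |I-\Sigma|^2p\ge(m-k)p-\frac2{ns^m}\sum_xg_{s^2}(y-x)\,h_x\big(s+2|x-y|\big).
\]
Insert this into \eqref{eq_identity}, and substitute $y=x+s\zeta$ in the term indexed by $x$. By \eqref{eq_hyp},
\[
 \int_{\R^m}g_1(\zeta)\int_0^\infty h_x\big(s(1+2|\zeta|)\big)\frac{\mathrm ds}{s^{m+1}}\dd\zeta\le M\int_{\R^m}g_1(\zeta)(1+2|\zeta|)^m\dd\zeta=CM
\]
for each $x$. Averaging over $x\in X$, we get
\begin{equation}\label{eq_gain}
 \Phi(r^2)-\Phi(1)\ge(m-k)\log\frac1r-CM .
\end{equation}

\emph{Step 3: the endpoints.} The balls $B_{r/2}(x)$, $x\in X$, are disjoint, so $B_{jr}(y)$ contains at most $(2j+1)^m$ points of $X$. Therefore
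\[
 p(y,r^2)\le\frac1{nr^m}\sum_{j\ge1}(2j+1)^me^{-(j-1)^2/2}=\frac C{nr^m}.
\]
By \eqref{eq_hessian} and Jensen's inequality, $t^2|Df|^2\le\sum_xw_x|x-y|^2$, and so $t\int|Df|^2p\dd y\le m$. It follows that
\[
 \Phi(r^2)\le-\log n+m\log\frac1r+C .
\]
Since $X\subset\overline B_1$, we have $f(y,1)\ge-C-\frac12(|y|+1)^2$ and $\int|y|^2p(y,1)\dd y\le m+1$, whence $\Phi(1)\ge-C$. Comparing with \eqref{eq_gain}, we conclude that $\log n\le k\log\frac1r+C+CM$.
\end{proof}

\section{Approximating planes}\label{sec_plane}

We return to a map $u$ as in Assumption \ref{ass}, and fix $0\le k\le m-1$ and $\eta>0$. The planes required by Theorem \ref{th_entropy} are found by completing a square.

\begin{lemma}\label{lem_plane}
For every $x'\in\cZ^k_{\eta,r}$ and $s\in[r,1]$ there is an affine $k$-plane $V(x',s)$ such that
\begin{equation}\label{eq_plane}
 \dist^2\big(x,V(x',s)\big)\le\frac m\eta\,s^{2-m}\int_{B_s(x')}|Du(z)\cdot(z-x)|^2\dd z\qquad\text{for all }x\in\R^m .
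\end{equation}
\end{lemma}

\begin{proof}
The function $q(x):=s^{2-m}\int_{B_s(x')}|Du(z)\cdot(z-x)|^2\dd z$ is a non-negative polynomial of degree at most two, with quadratic part $q_2(v)=s^{2-m}\int_{B_s(x')}|Du\cdot v|^2$. It therefore attains its minimum at some $x_0$, and
\[
 q(x)=q(x_0)+q_2(x-x_0)\ge q_2(x-x_0).
\]
Let $0\le\lambda_1\le\dots\le\lambda_m$ be the eigenvalues of $q_2$, with orthonormal eigenvectors $e_1,\dots,e_m$. The definition of $\cZ^k_{\eta,r}$ gives $\lambda_1+\dots+\lambda_{k+1}\ge\eta$, so $\lambda_{k+1}\ge\eta/m$. Hence \eqref{eq_plane} holds for $V(x',s):=x_0+\operatorname{span}\{e_1,\dots,e_k\}$.
\end{proof}

We now combine this with the entropy estimate. The linear map $T$ below is needed only for rectifiability. What matters there is that it enters the bound only through the product $\|T\|^2\cW$.

\begin{proposition}\label{prop_count}
Let $0<r\le R\le1/2$, and let $T\colon\R^m\to\R^m$ be linear with $|Tv|\ge|v|$ for all $v$. Suppose that $X\subset\cZ^k_{\eta,r}$ is non-empty and that $r\le|T(x-x')|\le R$ for all distinct $x,x'\in X$. Then
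\[
 \#X\le C\exp\Big(\frac{C\|T\|^2}\eta\max_{x\in X}\cW(x,2R)\Big)\Big(\frac Rr\Big)^k .
\]
\end{proposition}

\begin{proof}
For $x\in X$ put
\[
 h_x(\rho):=\frac{m\|T\|^2}\eta\int_{B_{\min\{\rho,2R\}}(x)}|Du(z)\cdot(z-x)|^2\dd z .
\]
By Fubini's theorem, $\int_0^\infty h_x(\rho)\rho^{-m-1}\dd\rho=\eta^{-1}\|T\|^2\,\cW(x,2R)$. If $x,x'\in X$ and $s\in[r,R]$, then $B_s(x')\subset B_\rho(x)$ for $\rho:=s+|Tx-Tx'|\le2R$. So \eqref{eq_plane} gives
\[
 \dist^2\big(Tx,TV(x',s)\big)\le\|T\|^2\dist^2\big(x,V(x',s)\big)\le s^{2-m}h_x\big(s+|Tx-Tx'|\big).
\]
Now apply Theorem \ref{th_entropy} to the finite set $TX$ and the planes $TV(x',s)$.
\end{proof}

\section{Proof of the main theorem}\label{sec_proof}

Theorem \ref{th_main} is trivial for $k=m$, so let $k\le m-1$. We take $K$ and $\eta$ from Lemma \ref{lem_pigeon}.

\subsection{The Minkowski bounds}
Let $0<r\le\rho\le1$ and $x\in\R^m$. We claim that
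\begin{equation}\label{eq_cover}
 \cZ^k_{\eta,r}\cap B_\rho(x)\ \text{ is covered by at most }\ Ce^{C\Lambda/\eta}(\rho/r)^k\ \text{ balls of radius }r .
\end{equation}
If $\rho\le1/4$, apply Proposition \ref{prop_count} with $T=I$ and $R=2\rho$ to a maximal $r$-separated subset, and bound $\cW$ by Lemma \ref{lem_mono}. If $\rho>1/4$, first cover $B_\rho(x)$ by $C$ balls of radius $1/4$. This suffices when $r>1/4$, and otherwise reduces the claim to the previous case.

If $Kr\le1$, then by Lemma \ref{lem_pigeon} and \eqref{eq_cover} the set $\cS^k_{\e,r}(u)\cap B_1$ is covered by $Ce^{C\Lambda/\eta}(Kr)^{-k}$ balls of radius $Kr$. Doubling their radii, we obtain
\[
 \Vol\big(B_r(\cS^k_{\e,r}(u)\cap B_1)\big)\le Ce^{C\Lambda/\eta}(Kr)^{m-k}.
\]
This also holds if $1/K<r\le1$, because the left-hand side is at most $\Vol(B_2)$. Since $K\le2^{1+c_\varphi\Lambda/\e}$ and $\Lambda/\eta=K^{m-2}\Lambda/\e$, we have proved \eqref{eq_main}.

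\subsection{Rectifiability}
It suffices to prove that $\cZ^k_\eta$ is $k$-rectifiable. Indeed, $\cS^k_\e(u)\cap B_1$ is then rectifiable by Lemma \ref{lem_pigeon}. Applying this to the maps $u(x_0+\lambda\,\cdot)$ with $B_{2\lambda}(x_0)\subset B_2$, we see that each $\cS^k_\e(u)\cap B_\lambda(x_0)$ is rectifiable. Hence so are $\cS^k_\e(u)$ and $\cS^k(u)=\bigcup_j\cS^k_{1/j}(u)$.

Letting $r\to0$ in \eqref{eq_cover}, we find $C_0=C_0(m,\Lambda/\eta)\ge1$ such that
\begin{equation}\label{eq_upper}
 \Ha^k\big(\cZ^k_\eta\cap B_\rho(x)\big)\le C_0\rho^k\qquad\text{for all }x\in\R^m,\ 0<\rho\le1 .
\end{equation}
In particular $\Ha^k(\cZ^k_\eta)<\infty$. This settles the case $k=0$, so assume that $k\ge1$.

The Borel functions $\cW(\cdot,\rho)$ decrease to $0$ as $\rho\downarrow0$. By Egorov's theorem, $\Ha^k$-almost all of $\cZ^k_\eta$ is covered by countably many compact sets $E\subset\cZ^k_\eta$ for which
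\[
 \omega(\rho):=\sup_{x\in E}\cW(x,\rho)\to0\qquad\text{as }\rho\to0 .
\]
Fix one of them, and let $\mu$ be the restriction of $\Ha^k$ to $E$. We shall show that $E$ has an approximate tangent plane $\mu$-almost everywhere.

For $x\in E$ and $0<s\le1/2$, let $L(x,s)\in G(m,k)$ be parallel to the plane $V(x,s)$ of Lemma \ref{lem_plane}. If $y\in E\cap\overline B_s(x)$, then $B_s(x)\subset B_{2s}(y)$, and \eqref{eq_plane} gives $\dist^2(y,V(x,s))\le C\eta^{-1}\omega(2s)s^2$. This applies to $y=x$ too. Therefore, with $\beta(s):=C\sqrt{\omega(2s)/\eta}$,
\begin{equation}\label{eq_flat}
 \dist\big(y-x,L(x,s)\big)\le\beta(s)s\quad\text{for all }y\in E\cap\overline B_s(x),\qquad\text{and}\qquad\lim_{s\to0}\beta(s)=0 .
\end{equation}
It remains to control the rotation of $L(x,s)$ as $s\to0$.

For $L\in G(m,k)$ and $a,\delta\in(0,1)$, let $A(L,a,\delta)$ be the set of $x\in E$ for which there are arbitrarily small $\rho>0$ with
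\begin{equation}\label{eq_A}
 \mu(B_\rho(x))>a\rho^k\qquad\text{and}\qquad\dist(y-x,L)<\delta\rho\quad\text{for all }y\in E\cap\overline B_{3\rho}(x).
\end{equation}
For fixed $\rho$ these conditions define a relatively open subset of the compact set $E$, so $A(L,a,\delta)$ is Borel. The radii in \eqref{eq_A} depend on the point and may be very sparse. Proposition \ref{prop_count} turns them into information at \emph{all} small scales, expressed by means of the flat ellipsoids
\[
 U_{L,\delta}(y,s):=\{z:\ |T(z-y)|<s\},\qquad\text{where }T:=\pi_L+\delta^{-1}\pi_{L^\perp}.
\]

\begin{lemma}\label{lem_ellipsoids}
Let $F\subset A(L,a,\delta)$ be compact with $\mu(F)>0$. For all sufficiently small $s$, every subset $F'\subset F$ is covered by at most $C\mu(F)/(as^k)$ ellipsoids $U_{L,\delta}(y,s)$ with $y\in F'$. The constant $C=C(m)$ does not depend on $\delta$.
\end{lemma}

\begin{proof}
Choose $\rho_0\le1/16$ so small that $\mu(B_{\rho_0}(F))\le2\mu(F)$ and $\omega(16\rho_0)\le\eta\delta^2$. By compactness and Vitali's covering lemma, there are finitely many disjoint balls $B_{\rho_i}(x_i)$ satisfying \eqref{eq_A}, with $x_i\in F$ and $\rho_i\le\rho_0$, such that the balls $B_{3\rho_i}(x_i)$ cover $F$. The first condition in \eqref{eq_A} gives
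\[
 \sum_i\rho_i^k\le2\mu(F)/a .
\]
The second gives $|T(y-x_i)|\le4\rho_i$ for all $y\in E\cap B_{3\rho_i}(x_i)$.

Let $s\le\min_i\rho_i$, and let $X\subset F'$ be a maximal set such that $|T(y-y')|\ge s$ for all distinct $y,y'\in X$. Then the ellipsoids $U_{L,\delta}(y,s)$, $y\in X$, cover $F'$. Apply Proposition \ref{prop_count} to $X\cap B_{3\rho_i}(x_i)$, with $r=s$ and $R=8\rho_i$. Since $\|T\|=\delta^{-1}$ and $\omega(2R)\le\eta\delta^2$, this set has at most $C(\rho_i/s)^k$ points. Summing over $i$ finishes the proof.
\end{proof}

An ellipsoid $U_{L,\delta}(y,s)$ carries little measure unless $L$ is close to $L(y,s)$. This gives the following exclusion.

\begin{lemma}\label{lem_two}
There is $C_1=C_1(m,C_0)$ such that, if $\mu\big(A(L_1,a,\delta)\cap A(L_2,a,\delta)\big)>0$, then $d(L_1,L_2)\le C_1\delta/a$.
\end{lemma}

\begin{proof}
Let $\gamma:=d(L_1,L_2)$. Taking $C_1\ge1$, we may assume that $\gamma>\delta$, and we set $\tau:=\delta/\gamma\in[\delta,1)$. Let $F$ be a compact subset of the intersection with $\mu(F)>0$. Fix $s$ so small that $\beta(s)\le\delta$ and that Lemma \ref{lem_ellipsoids} applies to both $L_1$ and $L_2$. By the triangle inequality,
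\[
 F=F_1\cup F_2,\qquad\text{where }F_i:=\{y\in F:\ d(L_i,L(y,s))\ge\gamma/2\}.
\]
We claim that
\begin{equation}\label{eq_thin}
 \mu\big(U_{L_i,\delta}(y,s)\big)\le CC_0\,\tau s^k\qquad\text{for }y\in F_i .
\end{equation}
By \eqref{eq_angle} there is a unit vector $\nu\perp L(y,s)$ with $|\pi_{L_i}\nu|\ge\gamma/2$. Let $e:=\pi_{L_i}\nu/|\pi_{L_i}\nu|\in L_i$. If $y+v\in E\cap U_{L_i,\delta}(y,s)$, then $|v|<s$ and $|\pi_{L_i^\perp}v|<\delta s$, while $|\langle v,\nu\rangle|\le\delta s$ by \eqref{eq_flat}. Hence
\[
 |\langle v,e\rangle|\le\frac2\gamma\,\big|\langle v,\nu\rangle-\langle\pi_{L_i^\perp}v,\nu\rangle\big|\le4\tau s .
\]
So $E\cap U_{L_i,\delta}(y,s)$ lies in a box with $k-1$ sides of length $2s$ and all other sides of length $8\tau s$. Such a box is covered by $C\tau^{1-k}$ balls of radius $\tau s$, and \eqref{eq_thin} follows from \eqref{eq_upper}.

Now cover each $F_i$ by ellipsoids $U_{L_i,\delta}(y,s)$, $y\in F_i$, as in Lemma \ref{lem_ellipsoids}. By \eqref{eq_thin},
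\[
 \mu(F)\le2\cdot\frac{C\mu(F)}{as^k}\cdot CC_0\,\frac\delta\gamma\,s^k .
\]
Dividing by $\mu(F)$, we get $\gamma\le CC_0\,\delta/a$.
\end{proof}

\subsubsection*{Conclusion of the proof}
Fix a countable dense set $\mathcal D\subset G(m,k)$. Remove from $E$ all the sets $A(L_1,a,\delta)\cap A(L_2,a,\delta)$ for which $L_1,L_2\in\mathcal D$, the numbers $a,\delta\in(0,1)$ are rational, and $d(L_1,L_2)>C_1\delta/a$. Remove also the points $x$ at which $\rho^{-k}\mu(B_\rho(x))\to0$. By Lemma \ref{lem_two} and Theorem \ref{th_classical}(i), we have removed a $\mu$-null set. Let $x$ be one of the remaining points.

Call $L$ a \emph{limit plane} if there are radii $\rho_j\to0$ such that
\[
 L(x,3\rho_j)\to L\qquad\text{and}\qquad\inf_j\rho_j^{-k}\mu(B_{\rho_j}(x))>0 .
\]
A limit plane exists, because $G(m,k)$ is compact. For such $L$ and $\rho_j$, \eqref{eq_flat} gives
\begin{equation}\label{eq_limit}
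 \sup\big\{\dist(y-x,L):\ y\in E\cap\overline B_{3\rho_j}(x)\big\}=o(\rho_j).
\end{equation}
Consequently $x\in A(L_1,a,\delta)$ whenever $a$ is smaller than the infimum above and $d(L_1,L)<\delta/4$.

Suppose that $L\ne L'$ are two limit planes. Choose a rational $a\in(0,1)$ smaller than both infima, and then a rational $\delta>0$ with $C_1\delta/a+\delta<d(L,L')$. Choose $L_1,L_2\in\mathcal D$ at distance less than $\delta/4$ from $L$ and $L'$ respectively. Then $d(L_1,L_2)>C_1\delta/a$ and $x\in A(L_1,a,\delta)\cap A(L_2,a,\delta)$, so $x$ has been removed. This contradiction shows that there is exactly one limit plane $L$.

Finally, suppose that $L$ is not an approximate tangent plane at $x$. Then there are $\alpha,c>0$ and $\rho_j\to0$ such that the sets
\[
 G_j:=\{y\in E\cap B_{\rho_j}(x):\ \dist(y-x,L)\ge\alpha|y-x|\}
\]
satisfy $\mu(G_j)\ge c\rho_j^k$. Along a subsequence, $L(x,3\rho_j)$ converges to a limit plane, which must be $L$. By \eqref{eq_limit}, $G_j$ is then contained in a ball of radius $o(\rho_j)$ about $x$. So $\mu(G_j)=o(\rho_j^k)$ by \eqref{eq_upper}, a contradiction.

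By Theorem \ref{th_classical}(ii) the set $E$ is $k$-rectifiable. Hence so is $\cZ^k_\eta$, and Theorem \ref{th_main} is proved.\qed

\end{document}
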